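\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\CG}{\mathcal{G}}
\newcommand{\GU}{\CG^{(0)}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Int}{\operatorname{int}}

\title[A direct proof of Ma's pure infiniteness theorem]{A direct proof of Ma's pure infiniteness theorem for \'{e}tale groupoid $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22A22, 37B05, 46L35}
\keywords{Purely infinite groupoids, groupoid small sets, reduced groupoid $C^*$-algebras}

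\begin{document}

\begin{abstract}
Xin Ma proved that a purely infinite locally compact Hausdorff \'{e}tale groupoid has a purely infinite reduced $C^*$-algebra, provided that the functions on the unit space separate ideals and that all open sets of units are groupoid small. We give a self-contained proof of about one page. It rests on one operator inequality, and it needs no properly infinite elements, matrix amplifications or spectral cut-downs. As applications, we recover Ma's dichotomy for minimal groupoids and show that the smallness hypothesis is automatic for essentially principal ample groupoids.
\end{abstract}
\maketitle

\section{Introduction}

Paradoxical dynamics is one of the main sources of purely infinite $C^*$-algebras. These algebras were defined by Cuntz \cite{Cuntz} in the simple case and by Kirchberg and R{\o}rdam \cite{KR00} in general. Early dynamical criteria, aimed at simple algebras, are due to Anantharaman-Delaroche \cite{AD}, Laca and Spielberg \cite{LS}, and Jolissaint and Robertson \cite{JR}. Non-simple algebras were treated by R{\o}rdam and Sierakowski \cite{RS} for actions on totally disconnected spaces, and their notion of paradoxicality was carried over to ample groupoids by B\"{o}nicke and Li \cite{BL} and by Rainone and Sims \cite{RaS}.

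These dynamical conditions all produce infinite projections. In \cite{Ma}, Ma defined pure infiniteness for an arbitrary locally compact Hausdorff \'{e}tale groupoid and found a criterion that also reaches projectionless algebras. The later criterion of Kwa\'{s}niewski, Meyer and Prasad \cite{KMP} allows twists and non-Hausdorff groupoids. However, it requires finitely many ideals or enough compact open sets, so it does not replace Ma's argument.

The purpose of this paper is to give a simpler proof of Ma's criterion \cite[Theorem A]{Ma}. We state it together with the part of the dynamical hypothesis that the proof uses. All terms are defined in Section~\ref{sec:prelim}.

\begin{mainthm}[Theorem~\ref{thm:main}]\label{thm:A}
Let $\CG$ be a locally compact Hausdorff \'{e}tale groupoid. Assume that $C_0(\GU)$ separates the ideals of $C^*_r(\CG)$ and that every open subset of $\GU$ is groupoid small. Then $C^*_r(\CG)$ is purely infinite whenever $\CG$ is weakly purely infinite and has no global fixed unit. In particular, this holds whenever $\CG$ is purely infinite.
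\end{mainthm}

Let $E\colon C^*_r(\CG)\to C_0(\GU)$ be the canonical conditional expectation. The proof in \cite{Ma} checks the hypotheses of \cite[Proposition 4.1]{BL}, the groupoid form of \cite[Proposition 2.1]{RS}. It thereby shows that every non-zero positive $a$ is properly infinite, through the chain of Cuntz subequivalences
\[a\oplus a\precsim E(a)\oplus E(a)\precsim E(a)\precsim a.\]
The first step uses the ideal theory of \cite[Section 3]{BL} and a comparison result for properly infinite elements \cite[Proposition 3.5]{KR00}. The second passes from tuples of open sets to diagonal matrices \cite[Proposition 6.1]{Ma}, by an argument from \cite{Ma2}. The third is \cite[Lemma 6.7]{Ma}, which uses several lemmas on the cut-downs $(a-\epsilon)_+$. Pure infiniteness then follows from \cite[Theorem 4.16]{KR00}.

We dispense with this chain. Nothing is doubled, and $E(a)$ is never Cuntz compared with $a$. Let $W$ be the union of the orbits on which $E(a)$ does not vanish identically. For every $y\in C_c(\CG)$ supported over $W$ we write down a function $z\in C_c(\CG)$ with
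\begin{equation}\label{eq:key}
y^*y\leq z^*az.
\end{equation}
Such functions $y$ approximate every element of the ideal generated by $a$. So \eqref{eq:key} gives at once the comparison required by the definition of pure infiniteness. The only outside facts used are elementary $C^*$-algebra theory and the construction of $C^*_r(\CG)$ and $E$.

The tools behind \eqref{eq:key} are not new. The inequality is a local version of the strategy of \cite{LS} and \cite{JR} for simple unital crossed products, where $z^*az$ is made invertible. Removing the off-diagonal part of $a$ by restricting to a small open set is classical, and it is how smallness is used in \cite[Lemma 6.7]{Ma}. The element built below from a partition of unity appears in \cite[Section 4]{RS}; see also \cite{Kerr} and \cite{Ma2}. Lemma~\ref{lem:ideal} is known from \cite{S} and \cite[Section 3]{BL}, where it is obtained through exactness, and we prove it directly. Our contribution is to show that these tools alone give the theorem.

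The same inequality yields the second main result of \cite{Ma}.

\begin{mainthm}[Theorem~\ref{thm:dichotomy}]\label{thm:B}
If a minimal, topologically principal, locally compact Hausdorff \'{e}tale groupoid with infinite unit space has groupoid comparison, then its reduced $C^*$-algebra is stably finite or strongly purely infinite.
\end{mainthm}

We also settle two points about the hypotheses of Theorem~\ref{thm:A} that were left open in \cite{Ma}. Smallness always holds for essentially principal ample groupoids (Proposition~\ref{prop:small}), and the two dynamical hypotheses in Theorem~\ref{thm:A} are equivalent (Proposition~\ref{prop:weak}). Neither fact is needed for the theorem.

Section~\ref{sec:prelim} fixes the notation and definitions. Section~\ref{sec:main} proves Theorem~\ref{thm:A}. Section~\ref{sec:appl} contains Theorem~\ref{thm:B} and the two complements.

\section{Preliminaries}\label{sec:prelim}

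Throughout, $\CG$ is a locally compact Hausdorff \'{e}tale groupoid with source map $s$ and range map $r$. No countability is assumed. The background facts in the next two paragraphs can be found in \cite{Renault} and \cite{Sims}.

The unit space $\GU$ is clopen in $\CG$, and the open bisections form a basis of $\CG$. For $D\subset\GU$ put $\CG^D=r^{-1}(D)$. Let $[D]=r(\CG D)$ be the \emph{saturation} of $D$, that is, the union of the orbits meeting $D$. We call $D$ \emph{invariant} if $[D]=D$. If $V$ is open, then $[V]$ is open, and it is the directed union of the sets $[\Int F]$ with $F\subset V$ compact. Hence, for compact $K$,
\begin{equation}\label{eq:compact}
K\subset[V]\quad\Longrightarrow\quad K\subset[\Int F]\ \text{ for some compact }F\subset V.
\end{equation}

We write $\supp(f)=\{f\neq0\}$, and for open $U\subset\CG$ we regard $C_c(U)$ as a subspace of $C_c(\CG)$. The operations on $C_c(\CG)$ are
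\[(fg)(\gamma)=\sum_{\alpha\beta=\gamma}f(\alpha)g(\beta),\qquad f^*(\gamma)=\overline{f(\gamma^{-1})}.\]
For $u\in\GU$, the regular representation $\pi_u$ on $\ell^2(s^{-1}(u))$ has matrix entries $\langle\pi_u(f)e_\beta,e_\alpha\rangle=f(\alpha\beta^{-1})$. The algebra $C^*_r(\CG)$ is the completion of $C_c(\CG)$ in the norm $\sup_u\|\pi_u(\cdot)\|$. It contains $C_0(\GU)$, and $(fy)(\gamma)=f(r(\gamma))y(\gamma)$ for $f\in C_0(\GU)$ and $y\in C_c(\CG)$. Restriction to $\GU$ extends to a faithful conditional expectation $E\colon C^*_r(\CG)\to C_0(\GU)$. By continuity,
\begin{equation}\label{eq:diagonal}
\langle\pi_u(a)e_\gamma,e_\gamma\rangle=E(a)(r(\gamma))\qquad\text{for } a\in C^*_r(\CG),\ \gamma\in s^{-1}(u).
\end{equation}

Ideals are closed and two-sided. We say that $C_0(\GU)$ \emph{separates the ideals} of $C^*_r(\CG)$ if any two ideals with the same intersection with $C_0(\GU)$ are equal.

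\begin{defn}[{\cite[Definitions 3.2, 3.5 and 3.7]{Ma}}]
For a compact set $K$ and an open set $V$ in $\GU$, write $K\prec_\CG V$ if there are open bisections $B_1,\dots,B_n$ whose sources cover $K$ and whose ranges are pairwise disjoint subsets of $V$.
\begin{enumerate}[label=(\roman*)]
\item $\CG$ is \emph{weakly purely infinite} if $K\prec_\CG V$ for every non-empty open $V\subset\GU$ and every compact $K\subset[V]$.
\item $\CG$ is \emph{purely infinite} if for all such $V$ and $K$ there are disjoint non-empty open sets $V_1,V_2\subset V$ with $K\prec_\CG V_1$ and $K\prec_\CG V_2$.
\end{enumerate}
A \emph{global fixed unit} is a unit whose orbit is a single point.
\end{defn}

\begin{rmk}\label{rmk:weak}
In \cite{Ma}, the set $K$ runs over the compact subsets of the open subsets of $[V]$. This gives the same definitions because $[V]$ is open. Clearly (ii) implies (i). Condition (ii) also excludes global fixed units: for $V=\GU$ and $K=\{u\}$, it makes the orbit of $u$ meet two disjoint sets.
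\end{rmk}

\begin{defn}[{\cite[Definition 6.6]{Ma}}]
An open set $M\subset\GU$ is \emph{groupoid small} if, given compact sets $C\subset\CG\setminus\GU$ and $L\subset M$, one can find $F\subset O\subset M$, with $F$ compact and $O$ open, such that $L\subset[F]$ and $OCO=\emptyset$. The last condition says that no element of $C$ has both its source and its range in $O$.
\end{defn}

For positive elements $a,b$ of a $C^*$-algebra $A$, we write $b\precsim a$ if $b$ lies in the closure of $\{x^*ax:x\in A\}$. As in \cite{KR00} and \cite{Ma}, the algebra $A$ is \emph{purely infinite} if it has no characters and if $b\precsim a$ whenever $a\in A_+$ and $b$ is a positive element of the ideal generated by $a$. We need one standard fact about this relation.

\begin{lem}\label{lem:order}
Let $a,c\in A_+$ and $z\in A$. If $c\leq z^*az$, then $c\precsim a$.
\end{lem}
\begin{proof}
For $\epsilon>0$ put $t=(z^*az+\epsilon)^{-1/2}c^{1/2}\in A$, where the inverse is taken in the unitization. Then $tt^*\leq1$, so $c-(zt)^*a(zt)=\epsilon t^*t$ has norm at most $\epsilon$.
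\end{proof}

\section{$C^*$-algebras of weakly purely infinite groupoids}\label{sec:main}

In this section $A=C^*_r(\CG)$. We begin with the inequality \eqref{eq:key}.

\begin{prop}\label{prop:key}
Suppose that $\CG$ is weakly purely infinite and that every open subset of $\GU$ is groupoid small. Let $a\in A_+$ and $W=[\supp(E(a))]$. Then for every $y\in C_c(\CG^W)$ there is a $z\in C_c(\CG)$ such that $y^*y\leq z^*az$.
\end{prop}
\begin{proof}
We first find an open set $O$ over which $a$ is bounded below, and then move $y$ over $O$ without changing $y^*y$. We may assume that $y\neq0$.

The set $K=r(\overline{\supp(y)})$ is a compact subset of $W$. By \eqref{eq:compact}, $K\subset[L]$ for some compact $L\subset\supp(E(a))$. Fix $\delta>0$ such that $L$ lies in the open set $M=\{E(a)>3\delta\}$. Choose a self-adjoint $a_0\in C_c(\CG)$ with $\|a-a_0\|\leq\delta$, and put $h=a_0-E(a_0)$. Then $h$ is self-adjoint,
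\[\|a-E(a)-h\|\leq2\delta,\]
and $C=\overline{\supp(h)}$ is a compact subset of $\CG\setminus\GU$. Since $M$ is groupoid small, there is an open $O\subset M$ with $L\subset[O]$ and $OCO=\emptyset$.

Let $w\in C_c(\CG^O)$. Then $w^*hw=0$, because a non-zero term $\overline{w(\alpha)}h(\eta)w(\beta)$ of this convolution would have $\eta\in OCO$. The function $f=\min(E(a),3\delta)$ equals $3\delta$ on $O$, so $w^*E(a)w\geq w^*fw=3\delta\,w^*w$. Therefore
\begin{equation}\label{eq:lower}
w^*aw\geq w^*E(a)w+w^*hw-2\delta\,w^*w\geq\delta\,w^*w.
\end{equation}

As $K\subset[O]$, weak pure infiniteness provides open bisections $B_1,\dots,B_n$ witnessing $K\prec_\CG O$. Choose non-negative $\varphi_i\in C_c(s(B_i))$ with $\sum_i\varphi_i=1$ on $K$. Define $v\in C_c(\CG^O)$ by $v(\gamma)=\varphi_i(s(\gamma))^{1/2}$ for $\gamma\in B_i$, and $v=0$ elsewhere. The map $r$ is injective on $\bigcup_iB_i$, so only terms with $\alpha=\beta$ contribute to $(v^*v)(\gamma)=\sum_{\alpha^{-1}\beta=\gamma}v(\alpha)v(\beta)$. Thus $v^*v=\sum_i\varphi_i$, and hence $v^*vy=y$.

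Now $w=vy$ belongs to $C_c(\CG^O)$ and satisfies $w^*w=y^*y$. By \eqref{eq:lower}, we can take $z=\delta^{-1/2}w$.
\end{proof}

The next lemma shows that there are enough functions $y$.

\begin{lem}\label{lem:ideal}
Suppose that $C_0(\GU)$ separates the ideals of $A$. Let $a\in A_+$ and $W=[\supp(E(a))]$. Then the ideal $J$ generated by $a$ is contained in the closure $I$ of $C_c(\CG^W)$.
\end{lem}
\begin{proof}
Since $W$ is open and invariant, $C_c(\CG^W)$ is stable under multiplication by $C_c(\CG)$ on both sides. So $I$ is an ideal, and it contains $C_0(W)$.

Let $u\in\GU\setminus W$. By \eqref{eq:diagonal}, the positive operator $\pi_u(a)$ has zero diagonal and so vanishes. Hence $\pi_u(J)=0$, and \eqref{eq:diagonal} gives $f(u)=0$ for every $f\in J\cap C_0(\GU)$. This shows that $J\cap C_0(\GU)\subset C_0(W)\subset I$. The ideals $J$ and $I\cap J$ therefore have the same intersection with $C_0(\GU)$, so they are equal.
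\end{proof}

\begin{thm}\label{thm:main}
Assume that $C_0(\GU)$ separates the ideals of $A$ and that every open subset of $\GU$ is groupoid small. Then $A$ is purely infinite whenever $\CG$ is weakly purely infinite and has no global fixed unit. In particular, this holds whenever $\CG$ is purely infinite.
\end{thm}
\begin{proof}
Let $a\in A_+$, put $W=[\supp(E(a))]$, and let $b$ be a positive element of the ideal generated by $a$. By Lemma~\ref{lem:ideal}, there are $y_k\in C_c(\CG^W)$ converging to $b^{1/2}$. Proposition~\ref{prop:key} and Lemma~\ref{lem:order} give $y_k^*y_k\precsim a$. Passing to the limit, we get $b\precsim a$.

It remains to show that every $*$-homomorphism $\chi\colon A\to\mathbb{C}$ is zero. A unit $u$ is not globally fixed, so there is an open bisection $B$ with $u\in s(B)$ and $s(B)\cap r(B)=\emptyset$. Choose $x\in C_c(B)$ such that the function $x^*x\in C_0(\GU)$ is non-zero at $u$. Since $x^2=0$, we have $\chi(x)=0$, and so $x^*x\in\ker\chi$. Thus the ideal $\ker\chi\cap C_0(\GU)$ has no common zero and is all of $C_0(\GU)$. Separation of ideals gives $\ker\chi=A$.

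The last assertion follows from Remark~\ref{rmk:weak}.
\end{proof}

\section{Applications and complements}\label{sec:appl}

The groupoid $\CG$ is \emph{minimal} if $\emptyset$ and $\GU$ are the only closed invariant sets, and \emph{ample} if it has a basis of compact open bisections. It is \emph{topologically principal} if the units with trivial isotropy are dense in $\GU$, and \emph{essentially principal} if they are dense in every closed invariant set. Orbit closures are invariant, because saturations of open sets are open.

Case (i) below is \cite[Proposition 6.9]{Ma}, with a shorter proof. Case (ii) answers the question raised after \cite[Theorem 6.8]{Ma}. It uses the greedy construction from Krieger's marker lemma \cite{Krieger}.

\begin{prop}\label{prop:small}
Let $\CG$ be essentially principal. Every open set $M\subset\GU$ is groupoid small in each of the following cases.
\begin{enumerate}[label=\textup{(\roman*)}]
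\item $\GU$ has only finitely many closed invariant subsets.
\item $\CG$ is ample.
\end{enumerate}
\end{prop}
\begin{proof}
Fix compact sets $C\subset\CG\setminus\GU$ and $L\subset M$, and call $S\subset M$ \emph{independent} if $SCS=\emptyset$. By \eqref{eq:compact}, it suffices to find an independent open set $O$ with $L\subset[O]$. Independence means that $S\times S$ misses the compact set $(r,s)(C)$. So a finite independent set has an independent open neighborhood.

(i) Let $Y_1,\dots,Y_n$ be the minimal members of the family of closed invariant sets that meet $M$. Pick $u_i\in Y_i\cap M$ with trivial isotropy. By minimality, the orbit closure of $u_i$ is $Y_i$, so the $u_i$ lie in different orbits. Hence $\{u_1,\dots,u_n\}$ is independent. Let $O$ be an independent open neighborhood of this set. The orbit closure of any $u\in M$ contains some $Y_i$, so the orbit of $u$ meets $O$. Thus $M\subset[O]$.

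(ii) After enlarging $C$ inside $\CG\setminus\GU$, we may assume that $C$ is compact open and that $C=C^{-1}$. The orbit closure of any $u\in L$ contains a point of $M$ with trivial isotropy. That point has an independent compact open neighborhood, and the saturation of this neighborhood contains $u$. So there are independent compact open sets $O_1,\dots,O_n$ with $L\subset\bigcup_k[O_k]$. Put
\[P_0=\emptyset,\qquad P_k=P_{k-1}\cup\bigl(O_k\setminus r(CP_{k-1})\bigr).\]
By induction, using $C=C^{-1}$, each $P_k$ is compact open and independent. The points removed from $O_k$ lie in $[P_{k-1}]$, so $O_k\subset[P_k]$. Take $O=P_n$.
\end{proof}

For minimal groupoids, Proposition~\ref{prop:key} also proves simplicity. This recovers \cite[Corollary 1.2]{Ma}.

\begin{cor}\label{cor:minimal}
Let $\CG$ be minimal, topologically principal and weakly purely infinite, with more than one unit. Then $C^*_r(\CG)$ is simple and strongly purely infinite.
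\end{cor}
\begin{proof}
All open sets of units are groupoid small by Proposition~\ref{prop:small}(i), and minimality excludes global fixed units. If $a$ is positive and non-zero, then $E(a)\neq0$, so $[\supp(E(a))]=\GU$. By Proposition~\ref{prop:key}, the ideal generated by $a$ contains $y^*y$ for every $y\in C_c(\CG)$. Hence $C^*_r(\CG)$ is simple, and in particular $C_0(\GU)$ separates its ideals. It is purely infinite by Theorem~\ref{thm:main}. Finally, every simple purely infinite $C^*$-algebra is strongly purely infinite \cite[Theorem 9.1]{KR02}.
\end{proof}

Let $M(\CG)$ be the set of regular Borel probability measures $\mu$ on $\GU$ with $\mu(r(B))=\mu(s(B))$ for all open bisections $B$. The groupoid has \emph{groupoid comparison} \cite[Definition 3.4]{Ma} if the following holds: whenever non-empty open sets $U,V\subset\GU$ satisfy $\mu(U)<\mu(V)$ for all $\mu\in M(\CG)$, one has $K\prec_\CG V$ for every compact $K\subset U$.

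\begin{thm}[{\cite[Theorem B]{Ma}}]\label{thm:dichotomy}
Let $\CG$ be minimal and topologically principal, with $\GU$ infinite. If $\CG$ has groupoid comparison, then $C^*_r(\CG)$ is stably finite or strongly purely infinite.
\end{thm}
\begin{proof}
If $M(\CG)=\emptyset$, then comparison with $U=\GU$ shows that $\CG$ is weakly purely infinite, and Corollary~\ref{cor:minimal} applies.

Otherwise take $\mu\in M(\CG)$ and, as usual, put $\tau(a)=\int E(a)\,d\mu$. Let $B$ be an open bisection, $f\in C_c(B)$ and $g\in C_c(\CG)$. Then $\tau(fg)$ and $\tau(gf)$ are the integrals over $B$ of $\gamma\mapsto f(\gamma)g(\gamma^{-1})$ against the pull-backs of $\mu$ by $r$ and by $s$. These two measures agree, so $\tau$ is a tracial state. The support of $\mu$ is non-empty, closed and invariant, so it equals $\GU$. As $E$ is faithful, so is $\tau$. A $C^*$-algebra with a faithful tracial state is stably finite.
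\end{proof}

Finally, we compare the two dynamical hypotheses of Theorem~\ref{thm:main}. The following converse to Remark~\ref{rmk:weak} is conjectured in \cite[Section 5]{Ma} and proved there for ample groupoids. The argument removes compact sets from an open set without changing its saturation, in the spirit of the soft elements of Thiel and Vilalta \cite{TV}.

\begin{prop}\label{prop:weak}
If $\CG$ is weakly purely infinite and has no global fixed unit, then $\CG$ is purely infinite.
\end{prop}
\begin{proof}
Let $V\subset\GU$ be open and let $K\subset[V]$ be compact and non-empty. By weak pure infiniteness, it suffices to find two disjoint open subsets of $V$ whose saturations both contain $K$.

Suppose first that $K\subset s(B)$ for an open bisection $B$ with $s(B)\cap r(B)=\emptyset$. Let $B_1,\dots,B_n$ witness $K\cup r(BK)\prec_\CG V$. Then
\[\bigcup_i r\bigl(B_i\,s(B)\bigr)\qquad\text{and}\qquad\bigcup_i r\bigl(B_i\,r(B)\bigr)\]
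are disjoint open subsets of $V$ whose saturations contain $K$. Splitting one of them again in the same way, we obtain pairwise disjoint open sets $V_1,V_2,V_3\subset V$ with $K\subset[V_j]$ for each $j$. For $j=1,2$ we then have $K\subset[V_j\cap[V_3]]$, so \eqref{eq:compact} gives a compact set $F_j\subset V_j\cap[V_3]$ with $K\subset[\Int F_j]$. The open set $V'=V\setminus(F_1\cup F_2)$ contains $V_3$, and therefore $[V']=[V]$.

Since no unit is globally fixed, a general $K$ is a finite union of compact sets of the kind just treated. Handle these one after another, replacing $V$ by $V'$ after each step. The union of the resulting sets $\Int F_1$ and the union of the resulting sets $\Int F_2$ are the required open sets.
\end{proof}

\end{document}
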